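\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{clm}{Claim}
\newtheorem*{thmA}{Theorem \ref{SuperThm}}
\newtheorem*{thmB}{Theorem \ref{RankThm}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\crit}{crit}

\begin{document}
\title{A note on cardinal preservation and supercompactness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Call an elementary embedding \(j:V\to M\) \textit{cardinal preserving up to \(\gamma\)} if every cardinal of \(M\) that is at most \(\gamma\) is a cardinal of \(V\). This is an easy consequence of the closure of \(M\) under \(\gamma\)-sequences. Building on ideas of Caicedo and Woodin \cite{Caicedo}, Goldberg \cite{Note} extracted strong compactness from cardinal preservation. We show that, given a weak form of countable covering, one can extract the closure of \(M\) itself.

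Let \(t_j(\gamma)\) be the least \(M\)-cardinality of a set in \(M\) containing \(j[\gamma]\). A cardinal \(\kappa\) is strongly compact exactly when for every \(\gamma\), some \(j\) with critical point \(\kappa\) has \(t_j(\gamma)<j(\kappa)\). By our first theorem, all that separates this from supercompactness is that \(M\) may have the wrong cardinals:
\begin{thmA}
The following are equivalent for any uncountable cardinal \(\kappa\).
\begin{enumerate}
\item \(\kappa\) is supercompact.
\item For every \(\gamma\), there is an ultrapower embedding \(j:V\to M\) with critical point \(\kappa\) such that \(j(\kappa)>\gamma\) and \(t_j(\delta)=\delta\) for all regular \(\delta\leq\gamma\).
\item For every cardinal \(\gamma\geq\kappa\), there is an elementary \(j:V\to M\) with critical point \(\kappa\) such that \(M^\omega\subseteq M\), \(t_j(\gamma)<j(\kappa)\), and \(j\) is cardinal preserving up to \(t_j(\gamma)\).
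\end{enumerate}
\end{thmA}

The main results of \cite{Note} concern embeddings that preserve cardinals up to the supremum of their critical sequence. Their strength is placed there between a strongly compact cardinal and the axiom \(I_2\). Say \(M\) has \textit{countable covering at} a singular cardinal \(\zeta\) if each countable subset of \(\zeta\) is contained in a set in \(M\) of cardinality less than \(\zeta\). With this much covering, the two ends meet at \(I_2\):
\begin{thmB}
Suppose \(j:V\to M\) is a nontrivial elementary embedding and \(\lambda\) is the supremum of its critical sequence. The following are equivalent.
\begin{enumerate}
\item \(V_\lambda\subseteq M\); that is, \(j\) witnesses \(I_2\).
\item \(j\) is cardinal preserving up to \(\lambda\), and \(M\) has countable covering at every singular cardinal below \(\lambda\) of cofinality \(\omega\).
\item \(j\) is cardinal preserving up to \(\lambda\), and for unboundedly many regular \(\theta<\lambda\), there is a cardinal \(\nu\) with \(2^\theta\leq\nu<\lambda\) such that \(M\) has countable covering at \(\nu^{+\theta\cdot\omega}\).
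\end{enumerate}
\end{thmB}
The closest earlier result is due to Goldberg, who obtained \(V_\lambda\subseteq M\) from cardinal preservation assuming the Ultrapower Axiom (\cite[Section 8.4]{UA}; see also \cite[Section 1.6]{Combinatorial}). His theorem needs no covering. Ours are theorems of ZFC, but we have not been able to remove the covering hypothesis from Theorem \ref{RankThm}.

\section{The proofs}
The function \(t_j\) is the \textit{tightness function} of \cite{Note}. It is nondecreasing, \(t_j(\gamma)\geq\gamma\), and \(t_j(|X|)\) is the least \(M\)-cardinality of a set in \(M\) containing \(j[X]\). We use three classical theorems. The first is stated in this form in \cite[Theorem 7.2.12]{UA}.

\begin{thm}[Ketonen, \cite{Ketonen}]\label{KetonenThm}
For any elementary \(j:V\to M\) and any regular cardinal \(\delta\), \(t_j(\delta)=\cf^M(\sup j[\delta])\). In particular, \(t_j(\delta)\) has cofinality \(\delta\) in \(V\).\qed
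\end{thm}

\begin{thm}[Solovay, \cite{Solovay}]\label{SolovayThm}
If \(\kappa\) is \(\lambda\)-strongly compact, then every singular cardinal \(\mu\) with \(\kappa<\mu<\lambda\) satisfies \(\mu^{\cf(\mu)}=\mu^+\cdot2^{\cf(\mu)}\).\qed
\end{thm}
By the usual induction on \(\rho\), it follows that \(\rho^\chi\leq\rho^+\) whenever \(\kappa\leq\chi\) and \(2^\chi\leq\rho<\lambda\).

\begin{thm}[{Shelah; see \cite[Lemma 24.10]{Jech}}]\label{ShelahThm}
Suppose \(J\) is an ideal on a set \(A\) and \(\langle F_\xi:\xi<\delta\rangle\) is a \(<_J\)-increasing sequence of ordinal valued functions on \(A\), where \(\cf(\delta)>2^{|A|}\). Then the sequence has an exact upper bound: a function \(g\) such that \(F_\xi<_Jg\) for all \(\xi<\delta\), and every \(g'<_Jg\) is \(<_J\) some \(F_\xi\).\qed
\end{thm}

Everything rests on the next theorem. Its proof applies \(j\) to a scale of length \(\zeta^+\) and examines the exact upper bound at \(\sup j[\zeta^+]\). This bound appears in Shelah's analysis of successors of singular cardinals above a supercompact cardinal \cite{Shelah} and in Zapletal's proof of Kunen's theorem \cite{Zapletal}. In those arguments the closure of \(M\) is the hypothesis. Here we evaluate the bound at coordinates \textit{outside} the range of \(j\) as well, and find that the cofinalities of its values encode an initial segment of \(j\). If \(M\) has the right cardinals, it can read the code.

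\begin{thm}\label{ClosureThm}
Suppose \(j:V\to M\) is elementary, \(\theta\leq\chi\) are infinite cardinals, \(\nu\geq2^\chi\) is a cardinal, and \(\zeta=\nu^{+\theta\cdot\omega}\). Assume:
\begin{enumerate}
\item[(a)] \(\rho^\chi\leq\rho^+\) for all cardinals \(\rho\) with \(\nu\leq\rho\leq\zeta\).
\item[(b)] \(t_j(\theta)\leq\chi\) and \(t_j(\zeta^+)=\zeta^+\).
\item[(c)] \(M\) and \(V\) have the same cardinals in the interval \([\nu,\zeta^+]\).
\item[(d)] \(M\) has countable covering at \(\zeta\).
\end{enumerate}
Then \(j\restriction\theta\in M\).
\end{thm}
\begin{proof}
Arrange the successor cardinals between \(\nu\) and \(\zeta\) in \(\omega\) rows of length \(\theta\), setting
\[\gamma_{n,\beta}=\nu^{+\theta\cdot n+\beta+1}\qquad\text{and}\qquad P=\prod_{n<\omega,\ \beta<\theta}\gamma_{n,\beta}.\]
A set of pairs \((n,b)\) is \textit{null} if it meets only finitely many rows, that is, if only finitely many \(n\) occur in it. ``Almost all'' and \(<^*\) refer to the ideal of null sets.

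Any subset of \(P\) of size less than \(\zeta\) is \(<^*\)-bounded, by taking pointwise suprema on a final segment of the rows. Countable subsets of \(P\) are pointwise bounded, so in fact any subset of size \(\zeta\) is \(<^*\)-bounded. Since \(|P|\leq\zeta^+\) by (a), there is a \(<^*\)-increasing, \(<^*\)-cofinal sequence \(\vec f=\langle f_\alpha:\alpha<\zeta^+\rangle\) in \(P\).

Using (b), fix \(\tau\in M\) with \(j[\theta]\subseteq\tau\subseteq\sup j[\theta]\) and \(|\tau|^M\leq\chi\). Let \(A=\omega\times\tau\). For \(b\in\tau\), let \(b^*\) be the least ordinal with \(j(b^*)\geq b\). Then \(b^*<\theta\), and for all \(\beta<\theta\),
\[j(\beta)=\max\{b\in\tau:b^*=\beta\}.\]
It therefore suffices to show that the map \(b\mapsto b^*\) belongs to \(M\).

Define \(h:A\to\mathrm{Ord}\) by
\[h(n,b)=\sup\{j(f)(n,b):f\in P\}.\]

\begin{clm}\label{CofClaim}
For all \((n,b)\in A\), \(\cf(h(n,b))=\gamma_{n,b^*}\).
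\end{clm}
If \(b=j(b^*)\), then \(h(n,b)=\sup j[\gamma_{n,b^*}]\), and the claim is clear. Otherwise \(b^*\) is a limit ordinal and \(j(\beta)<b<j(b^*)\) for all \(\beta<b^*\). Let \(\mu=\nu^{+\theta\cdot n+b^*}\). This is a singular cardinal, and \(\gamma_{n,b^*}=\mu^+\).

Since \(b<j(b^*)\), the ordinal \(j(f)(n,b)\) depends only on \(f\restriction(\{n\}\times b^*)\). By (a), there are at most \(\mu^\theta\leq\mu^+\) such restrictions, so \(\cf(h(n,b))\leq\mu^+\).

Conversely, suppose \(Q\subseteq P\) has size less than \(\mu\). Choose \(\beta<b^*\) with \(|Q|<\gamma_{n,\beta}\). There is some \(f'\in P\) with \(f'(n,\beta')>f(n,\beta')\) for all \(f\in Q\) and all \(\beta'\geq\beta\). Since \(b>j(\beta)\), we have \(j(f')(n,b)>j(f)(n,b)\) for all \(f\in Q\). Thus \(\cf(h(n,b))\geq\mu\). As \(\mu\) is singular, this proves Claim \ref{CofClaim}.

\medskip
We next show that \(M\) contains almost all of \(h\). Let \(\delta=\sup j[\zeta^+]\), and for \(\xi<\delta\), let \(F_\xi=j(\vec f)_\xi\restriction A\). The sequence \(\langle F_\xi:\xi<\delta\rangle\) belongs to \(M\) and is \(<^*\)-increasing, and \(F_{j(\alpha)}=j(f_\alpha)\restriction A\) is pointwise at most \(h\).

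By (b) and Theorem \ref{KetonenThm}, there is a cofinal set \(C\subseteq\delta\) in \(M\) of ordertype \(\zeta^+\). The ordinal \((2^{|A|})^M\) has cardinality at most \(2^\chi\leq\nu\), so it is less than \(\cf^M(\delta)=\zeta^+\). Applying Theorem \ref{ShelahThm} in \(M\), let \(g\in M\) be an exact upper bound of \(\langle F_\xi:\xi<\delta\rangle\). Since \(g\) is positive almost everywhere, extending functions by \(0\) gives:
\begin{enumerate}
\item[(\(\dagger\))] If \(B\subseteq A\), \(g':B\to\mathrm{Ord}\) belongs to \(M\), and \(g'<g\) on \(B\), then for some \(\xi\in C\), \(g'(a)<F_\xi(a)\) for almost all \(a\in B\).
\end{enumerate}
Let \(Y=\{F_\xi(a):\xi\in C,\ a\in A\}\). Then \(Y\in M\) and \(|Y|^M\leq\zeta^+\).

\begin{clm}\label{DenseClaim}
For almost all \(a\in A\), \(g(a)\) is a limit ordinal in which \(Y\cap g(a)\) is cofinal. In particular, \(\cf^M(g(a))\leq\zeta^+\).
\end{clm}
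Let \(B\) be the set of \(a\) for which there is an ordinal \(y<g(a)\) with no element of \(Y\) strictly between \(y\) and \(g(a)\). Let \(g'(a)\) be the least such \(y\). By (\(\dagger\)), there is some \(\xi\in C\) with \(g'(a)<F_\xi(a)<g(a)\) for almost all \(a\in B\). Since \(F_\xi(a)\in Y\), the set \(B\) is null.

\begin{clm}\label{LargeClaim}
If \(\rho\) is a cardinal with \(\nu\leq\rho<\zeta\), then \(\cf^M(g(a))>\rho\) for almost all \(a\in A\).
\end{clm}
Let \(B\) be the set of \(a\) such that \(g(a)\) is a limit ordinal of \(M\)-cofinality at most \(\rho\). In \(M\), choose cofinal sets \(S_a\subseteq g(a)\) of size at most \(\rho\), for \(a\in B\), and let \(R=(\prod_{a\in B}S_a)^M\). By (a), \(|R|\leq\rho^\chi<\zeta^+\). So by (\(\dagger\)) and the regularity of \(\zeta^+\), there is a single \(\xi\in C\) such that every member of \(R\) is below \(F_\xi\) almost everywhere on \(B\). But \(F_\xi<^*g\), so some member of \(R\) is above \(F_\xi\) almost everywhere on \(B\). Hence \(B\) is null, and Claim \ref{LargeClaim} follows using Claim \ref{DenseClaim}.

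\begin{clm}\label{EqualClaim}
For almost all \(a\in A\), \(g(a)=h(a)\).
\end{clm}
Suppose first that for all \(n\) in an infinite set \(S\), there is some \(b_n\in\tau\) with \(g(n,b_n)<h(n,b_n)\). For \(n\in S\), choose \(f^n\in P\) with \(j(f^n)(n,b_n)>g(n,b_n)\). Let \(f\in P\) agree with \(f^n\) on row \(n\) for each \(n\in S\), and choose \(\alpha\) with \(f<^*f_\alpha\). Then \(F_{j(\alpha)}(n,b_n)>g(n,b_n)\) for all large \(n\in S\). This contradicts \(F_{j(\alpha)}<^*g\).

Suppose instead that \(h(n,b_n)<g(n,b_n)\) for all \(n\) in an infinite set \(S\). By Claim \ref{DenseClaim}, after discarding finitely many \(n\), we can choose \(y_n\in Y\) with
\[h(n,b_n)<y_n<g(n,b_n).\]
By (c), \(\zeta^+\) is the successor of \(\zeta\) in \(M\). Since it is regular in \(V\) and \(|Y|^M\leq\zeta^+\), all the \(y_n\) lie in a set in \(M\) of \(M\)-cardinality \(\zeta\). By (d), they therefore lie in a set of ordinals \(Z\in M\) with \(|Z|^M<\zeta\).

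Let \(g'(a)=\sup(Z\cap g(a))\). Then \(g'\in M\), and \(g'<^*g\) by Claim \ref{LargeClaim}. As \(g\) is exact and \(j[\zeta^+]\) is cofinal in \(\delta\), there is some \(\alpha\) with \(g'<^*F_{j(\alpha)}\). But for every \(n\in S\),
\[F_{j(\alpha)}(n,b_n)\leq h(n,b_n)<y_n\leq g'(n,b_n).\]
This contradiction proves Claim \ref{EqualClaim}.

\medskip
By Claims \ref{DenseClaim}, \ref{LargeClaim} and \ref{EqualClaim}, we can fix a row \(n\) such that for every \(b\in\tau\), \(g(n,b)=h(n,b)\) and the cardinal
\[c(b)=\cf^M(g(n,b))\]
lies in \((\nu,\zeta^+]\). The function \(c\) belongs to \(M\).

By (c), \(M\) computes the sequence \(\langle\nu^{+\xi}:\xi\leq\theta\cdot\omega+1\rangle\) correctly. In particular, each limit cardinal in \((\nu,\zeta]\) is singular in \(M\). Since \(c(b)\) is regular in \(M\), it must be a successor cardinal of \(V\), and so it is regular in \(V\). Now by Claim \ref{CofClaim},
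\[c(b)=\cf(c(b))=\cf(h(n,b))=\gamma_{n,b^*}.\]
Thus \(M\) can recover \(b^*\) as the unique \(\beta<\theta\) with \(c(b)=\gamma_{n,\beta}\). The map \(b\mapsto b^*\) belongs to \(M\), as desired.
\end{proof}

To apply Theorem \ref{ClosureThm}, we must verify (b). The argument for this is Goldberg's \cite[Lemma 2.4 and Theorem 2.7]{Note}; we repeat it in the form needed for Theorem \ref{SuperThm}.

\begin{lma}\label{TightLma}
Suppose \(\kappa\) is strongly compact, \(\rho>\kappa\) is a cardinal of cofinality \(\omega\), and \(j:V\to M\) is an elementary embedding with \(M^\omega\subseteq M\). If \(j\) is cardinal preserving up to \(t_j(\rho^+)\), then \(t_j(\rho^+)=\rho^+\).
\end{lma}
\begin{proof}
Let \(\langle\rho_n:n<\omega\rangle\) be an increasing sequence of regular cardinals cofinal in \(\rho\), and let \(\eta=\sup_n t_j(\rho_n)\). By Theorem \ref{KetonenThm}, the ordinals \(t_j(\rho_n)\) are strictly increasing. So \(\cf(\eta)=\omega\), and \(\rho\leq\eta<t_j(\rho^+)\). Both \(\eta\) and \(t_j(\rho^+)\) are cardinals of \(M\), hence of \(V\).

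Since \(M^\omega\subseteq M\), there is a set \(X\in M\) with \(j[\rho]\subseteq X\) and \(|X|^M\leq\eta\). Then \(j[{}^\omega\rho]\subseteq({}^\omega X)^M\). By Theorem \ref{SolovayThm}, the latter set has cardinality at most \(\eta^+\). It follows that \(t_j(\rho^+)=\eta^+\). This cardinal is regular and has cofinality \(\rho^+\), so it equals \(\rho^+\).
\end{proof}

\begin{thm}\label{SuperThm}
The following are equivalent for any uncountable cardinal \(\kappa\).
\begin{enumerate}
\item \(\kappa\) is supercompact.
\item For every \(\gamma\), there is an ultrapower embedding \(j:V\to M\) with critical point \(\kappa\) such that \(j(\kappa)>\gamma\) and \(t_j(\delta)=\delta\) for all regular \(\delta\leq\gamma\).
\item For every cardinal \(\gamma\geq\kappa\), there is an elementary \(j:V\to M\) with critical point \(\kappa\) such that \(M^\omega\subseteq M\), \(t_j(\gamma)<j(\kappa)\), and \(j\) is cardinal preserving up to \(t_j(\gamma)\).
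\end{enumerate}
\end{thm}
\begin{proof}
(1) implies (2): use the ultrapower by a normal fine ultrafilter on \(P_\kappa(\gamma)\).

(2) implies (3): since \(t_j\) is nondecreasing, we may assume \(\gamma\) is regular. Let \(j\) be as in (2). Then \(M^\omega\subseteq M\) and \(t_j(\gamma)=\gamma<j(\kappa)\). It remains to show that every \(\eta\leq\gamma\) that is regular in \(M\) is regular in \(V\).

Let \(\iota=\cf(\eta)\) and let \(a=[\mathrm{id}]\). Choose functions \(\vec e=\langle e_\alpha:\alpha<\iota\rangle\) such that \(\{j(e_\alpha)(a):\alpha<\iota\}\) is a cofinal subset of \(\eta\). Choose \(\sigma\in M\) with \(j[\iota]\subseteq\sigma\subseteq j(\iota)\) and \(|\sigma|^M=\iota\). Then \(\eta\cap\{j(\vec e)_\xi(a):\xi\in\sigma\}\) belongs to \(M\), is cofinal in \(\eta\), and has \(M\)-cardinality at most \(\iota\). Hence \(\eta=\iota\).

(3) implies (1): by (3), \(\kappa\) is strongly compact. Given a cardinal \(\theta\geq\kappa\), set
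\[\chi=\theta^{+\omega+1},\qquad\nu=2^\chi,\qquad\zeta=\nu^{+\theta\cdot\omega},\]
and let \(j\) be as in (3) for \(\gamma=\zeta^+\). By Lemma \ref{TightLma}, \(t_j(\theta)\leq t_j(\chi)=\chi\) and \(t_j(\zeta^+)=\zeta^+\). This is hypothesis (b) of Theorem \ref{ClosureThm}. Hypothesis (a) follows from Theorem \ref{SolovayThm}, and (c) and (d) are immediate. Therefore \(j[\theta]\in M\). Since \(j(\kappa)>\theta\), the ultrafilter on \(P_\kappa(\theta)\) derived from \(j\) using \(j[\theta]\) witnesses that \(\kappa\) is \(\theta\)-supercompact.
\end{proof}

Cardinal preservation cannot be dropped from (3), since by Magidor's theorem \cite{Identity}, a strongly compact cardinal can be the least measurable cardinal. (For a recent ZFC resemblance between the two notions, concerning the GCH, see You \cite{You}.)

Theorem \ref{SuperThm} has a model theoretic form. Let \(I\) be H\"artig's equicardinality quantifier. Compactness of \(\mathcal L_{\kappa,\kappa}\) is strong compactness, and compactness of its second order version is extendibility \cite{Logic}. Gitman and Osinski \cite{GitmanOsinski} related \(I\) to cardinal correct embeddings and strong compactness. Adding \(I\) to \(\mathcal L_{\kappa,\kappa}\) already gives more.

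\begin{cor}
Suppose \(\kappa\) is regular and uncountable, and every \(\mathcal L_{\kappa,\kappa}(I)\)-theory whose subsets of size less than \(\kappa\) have models has a model. Then \(\kappa\) is supercompact.
\end{cor}
\begin{proof}
Certainly \(\kappa\) is strongly compact. Given \(\theta\geq\kappa\), define \(\chi,\nu,\zeta\) as in the previous proof, and let \(\alpha>\zeta\) be a beth fixed point of uncountable cofinality. Take the \(\mathcal L_{\kappa,\kappa}(I)\)-elementary diagram of \((V_\alpha,\in)\). Add a constant \(\sigma\), the sentence \(|\sigma|<\kappa\), and the sentences \(\xi\in\sigma\) for \(\xi<\zeta^+\). Any fewer than \(\kappa\) of these sentences can be satisfied in \(V_\alpha\), so the theory has a model.

The diagram expresses wellfoundedness, closure under \(\omega\)-sequences, and (using \(I\)) that no cardinal is equinumerous with a smaller ordinal. We thus obtain an elementary \(j:V_\alpha\to M\) with critical point \(\kappa\) and \(t_j(\zeta^+)<j(\kappa)\), where \(M\) is transitive, countably closed, and has only true cardinals. The proofs of Lemma \ref{TightLma} and Theorem \ref{ClosureThm} apply \(j\) only to sets in \(V_{\zeta+\omega}\), and they go through unchanged. So \(j[\theta]\in M\), and \(\kappa\) is \(\theta\)-supercompact.
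\end{proof}

We turn to the embeddings studied in \cite{Note}. The following facts are Proposition 2.1 of that paper and the conclusions reached in the proofs of its Theorems 2.7 and 2.10.

\begin{thm}[Goldberg, \cite{Note}]\label{GoldbergThm}
Suppose \(j:V\to M\) is elementary, has critical point \(\kappa\), and is cardinal preserving up to the supremum \(\lambda\) of its critical sequence. Then \(\kappa\) is \(\lambda\)-strongly compact, \(\lambda\) is a limit of inaccessible cardinals, and \(t_j(\delta)=\delta\) for every regular \(\delta<\lambda\).\qed
\end{thm}

\begin{lma}\label{LocalLma}
Let \(j,\kappa,\lambda\) be as in Theorem \ref{GoldbergThm}. Suppose \(\theta\geq\kappa\) is regular, \(\nu\) is a cardinal with \(2^\theta\leq\nu<\lambda\), and \(M\) has countable covering at \(\nu^{+\theta\cdot\omega}\). Then \(j\restriction\theta\in M\) and \(P(\theta)\subseteq M\).
\end{lma}
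\begin{proof}
Let \(\zeta=\nu^{+\theta\cdot\omega}\). Since \(\lambda\) is a limit of inaccessible cardinals, \(\zeta^+<\lambda\). Apply Theorem \ref{ClosureThm} with \(\chi=\theta\). Hypotheses (a) and (b) follow from Theorems \ref{SolovayThm} and \ref{GoldbergThm}, and (c) and (d) are assumed. So \(j\restriction\theta\in M\). Any \(X\subseteq\theta\) equals \(\{\beta<\theta:j(\beta)\in j(X)\}\), and hence belongs to \(M\).
\end{proof}

\begin{thm}\label{RankThm}
Suppose \(j:V\to M\) is a nontrivial elementary embedding and \(\lambda\) is the supremum of its critical sequence. The following are equivalent.
\begin{enumerate}
\item \(V_\lambda\subseteq M\); that is, \(j\) witnesses \(I_2\).
\item \(j\) is cardinal preserving up to \(\lambda\), and \(M\) has countable covering at every singular cardinal below \(\lambda\) of cofinality \(\omega\).
\item \(j\) is cardinal preserving up to \(\lambda\), and for unboundedly many regular \(\theta<\lambda\), there is a cardinal \(\nu\) with \(2^\theta\leq\nu<\lambda\) such that \(M\) has countable covering at \(\nu^{+\theta\cdot\omega}\).
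\end{enumerate}
\end{thm}
\begin{proof}
It is clear that (1) implies (2). By Theorem \ref{GoldbergThm}, either of (2) and (3) implies that \(\lambda\) is a limit of inaccessible cardinals. Hence (2) implies (3), taking \(\nu=2^\theta\). If (3) holds, then by Lemma \ref{LocalLma}, every bounded subset of \(\lambda\) belongs to \(M\). Every element of \(V_\lambda\) is coded by such a set, so \(V_\lambda\subseteq M\).
\end{proof}

Goldberg \cite{Note} asks whether the critical point of a cardinal preserving embedding can be the least measurable cardinal. Covering at a single cardinal rules this out.

\begin{cor}
Let \(j,\kappa,\lambda\) be as in Theorem \ref{GoldbergThm}, and let \(\theta=(2^\kappa)^+\). If \(M\) has countable covering at \(\nu^{+\theta\cdot\omega}\) for some cardinal \(\nu\) with \(2^\theta\leq\nu<\lambda\), then \(\kappa\) is a limit of measurable cardinals.
\end{cor}
\begin{proof}
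By Lemma \ref{LocalLma}, \(j[\theta]\in M\), and so \(j[P(\kappa)]\in M\). The normal ultrafilter derived from \(j\) is \(\{X\cap\kappa:\kappa\in X\in j[P(\kappa)]\}\), so it belongs to \(M\). Thus \(\kappa\) is measurable in \(M\), and this reflects.
\end{proof}

Covering entered our arguments only once, in the second half of Claim \ref{EqualClaim}. Can it be avoided? By Theorem \ref{RankThm}, the target model of a counterexample would have the right cardinals below \(\lambda\) and yet fail countable covering at \(\nu^{+\theta\cdot\omega}\) for all sufficiently large regular \(\theta<\lambda\) and all \(\nu\) with \(2^\theta\leq\nu<\lambda\).

\end{document}
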